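# Complete bipartite graphs maximise the distinguishing index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinguishing index $D'(G)$ is the least number of colours in an edge colouring of $G$ preserved only by the identity automorphism. Let $G$ be a connected graph, finite or infinite, with minimum degree $\delta\ge2$ and finite maximum degree $\Delta$. We prove that $D'(G)\le\max\{3,D'(K_{\delta,\Delta})\}$, and that $D'(G)\le D'(K_{\delta,\Delta})$ if $G$ is finite and $\delta\ge1000$. This proves the conjectured bound $D'(G)\le\lceil\Delta^{1/\delta}\rceil+1$. It also determines the largest distinguishing index of a finite connected graph with degree parameters $(\delta,\Delta)$ for all but finitely many such pairs.

## 1. Introduction

An edge colouring is *distinguishing* if the identity is the only automorphism preserving it. Throughout, $G$ is a connected simple graph, finite or infinite, with minimum degree $\delta\ge2$ and finite maximum degree $\Delta$.

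### Previous results

Lehner, Pilśniak and Stawiski [10] proved that $D'(G)\le3$ if $G$ is regular. The strongest related results we know are the following.

- Kwaśny and Stawiski [9] proved $D'(G)\le2$ for regular $G$ of order at least 7, even from lists. Stawiski and Wilson [13] proved the bound 2 for connected regular graphs of infinite degree.
- Grech and Kisielewicz [6] proved $D'(G)\le3$ whenever $\Delta\le2\delta$.
- Imrich, Kalinowski, Pilśniak and Woźniak [8] proved $D'(G)\le\lceil\sqrt\Delta\rceil+1$.

The theorem of [10] is the regular case of the bound
$$D'(G)\le\lceil\Delta^{1/\delta}\rceil+1,\tag{1}$$
conjectured by Alikhani and Soltani and by the authors of [8]; see [10, Conjecture 1]. The preprint [1] claims (1), but its argument needs $\binom{j+r-1}{r-1}\ge\lceil\Delta^{1-1/\delta}\rceil-1$ for $j=\delta-1$ and $r=\lceil\Delta^{1/\delta}\rceil$. This fails for $\delta=3$, $\Delta=27$, and the later paper [10] treats (1) as open.

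The distinguishing index of complete bipartite graphs is known [5, 7]. If $(k-1)^\delta<\Delta\le k^\delta$, then $D'(K_{\delta,\Delta})$ equals $k$ when $\Delta<k^\delta-\lceil\log_k\delta\rceil$ and equals $k+1$ when $\Delta>k^\delta-\lceil\log_k\delta\rceil$. A recursion decides the remaining case.

### New results

**Theorem 1.**

(a) $D'(G)\le\max\{3,D'(K_{\delta,\Delta})\}$.

(b) If $G$ is finite and $\delta\ge1000$, then $D'(G)\le D'(K_{\delta,\Delta})$.

Thus $K_{\delta,\Delta}$ maximises $D'$ among finite connected graphs with parameters $(\delta,\Delta)$, except possibly for the finitely many pairs with $\delta<1000$ and $\Delta<2^\delta$. In any exceptional case the maximum is 3 rather than 2. Some exception is necessary, since $D'(K_5)=3$ and $D'(K_{4,4})=2$.

A *twin class* is a maximal set of vertices with the same open neighbourhood. We deduce Theorem 1 from the following statement.

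**Theorem 2.** Suppose that $\Delta<k^\delta$ and that every twin class has at most $k^\delta-\lceil\log_k\delta\rceil-1$ vertices. Suppose also that either $k\ge3$, or $k=2$, $\delta\ge1000$ and $G$ is finite. Then $D'(G)\le k$.

*Proof of Theorem 1.* Let $k\ge D'(K_{\delta,\Delta})$. In a distinguishing $k$-colouring of $K_{\delta,\Delta}$, the colours at the vertices of the part of size $\Delta$ form distinct words of length $\delta$. If two coordinates agreed in every unused word, transposing them would give a colour-preserving automorphism. So there are at least $\lceil\log_k\delta\rceil$ unused words, that is, $\Delta\le k^\delta-\lceil\log_k\delta\rceil$.

If $G$ has a twin class of size $\Delta$, then $G=K_{\delta,\Delta}$ by connectedness. Otherwise all twin classes have size at most $\Delta-1$, and Theorem 2 gives both parts. ∎

**Corollary 3.** The bound (1) holds. Moreover:

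- $D'(G)\le3$ whenever $\Delta\le3^\delta-\lceil\log_3\delta\rceil-1$;
- $D'(G)\le2$ whenever $G$ is finite, $\delta\ge1000$ and $\Delta\le2^\delta-\lceil\log_2\delta\rceil-1$.

*Proof.* Twin classes have size at most $\Delta$, so Theorem 2 gives the two items. For (1), apply it with $k=\lceil\Delta^{1/\delta}\rceil+1\ge3$, using $\Delta\le(k-1)^\delta\le k^\delta-\delta-1$. ∎

The ranges $\Delta\le2\delta$ for three colours and (for finite graphs of large minimum degree) $\Delta=\delta$ for two colours thus become exponential. By [5, 7], both thresholds are within 1 of best possible. For degrees below 1000, for infinite graphs and for lists, our results do not contain the two-colour theorem of [9].

### Method

Section 2 colours the edges at large twin classes and contracts them, using the matrix viewpoint of [5, 7]. Section 3 encodes a normal spanning tree in the colouring. It then counts inequivalent colourings recursively, as is done for trees in [3]. For infinite graphs it also compares colours on spheres, in the spirit of [12]. Section 4 combines a random colouring, as in [11], with the Local Lemma.

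From now on we assume the hypotheses of Theorem 2. The colours are $0,\dots,k-1$, and
$$M=\lceil k^\delta/2\rceil\ \text{ if }k\ge3,\qquad M=3^\delta\ \text{ if }k=2.$$

## 2. Large twin classes

A twin class with $m$ vertices of degree $d$ is *heavy* if $m>d$. Its vertices are then also called heavy. No two heavy classes are adjacent, since each would be larger than the other.

Call a matrix of colours *asymmetric* if no nontrivial pair of a row permutation and a column permutation preserves it. Let $R(p,q)$ be the number of asymmetric $p\times q$ matrices up to such permutations. Equivalently, $R(p,q)$ counts the orbits with trivial stabiliser of $\mathrm{Sym}(p)$ on $q$-sets of words of length $p$. Hence
$$R(p,q)=R(q,p)=R(p,k^p-q).$$

Put $L_p=k^p-p(p-1)$. For $q\ge p$ we have
$$R(p,q)\ge\binom{L_p}{q-p+1}\quad(k\ge3,\ p\ge2),\qquad R(p,q)\ge\binom{L_p}{q-p+2}\quad(k=2,\ p\ge8).\tag{2}$$

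To see this for $k\ge3$, call a word *special* if it has one entry 1, one entry 2 and all other entries 0. Special words are the arcs of a complete digraph on the coordinates. Fix $p-1$ of them forming a directed path.

For $k=2$, the special words are those with exactly two entries 1, viewed as edges. Fix $p-2$ of them forming an asymmetric tree on $p-1$ coordinates.

In both cases, complete the fixed words to a $q$-set using non-special words. A coordinate permutation taking one such set to another preserves the path or tree, so it is the identity. This proves (2). In the ranges of (2) we also have $L_p\ge\frac79k^p$.

**Lemma 4.** Let $X$ be a heavy class with $m$ vertices of degree $d$. Then $R(d,m)\ge M+1$. If $X$ shares a neighbour with another heavy class, then $R(d,m)\ge M+dk^d/3$.

*Proof.* Put $t=\min\{m,k^d-m\}$, so that $R(d,m)=R(d,t)$.

Suppose first that $t>d$. For $(p,q)=(d,t)$, the lower index in (2) lies between $2$ and $L_d-2$. Therefore
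$$R(d,t)\ge\binom{L_d}{2}\ge\tfrac7{27}k^{2d}\ge M+dk^d/3.$$
For $k\ge3$ the last step follows from $M\le k^d$ and $\frac7{27}3^d\ge1+d/3$. For $k=2$ it follows from $d\ge\delta\ge1000$.

Now suppose that $t\le d$. As $d<m<k^\delta$, this forces $d=\delta$ and $m=k^\delta-t$. The hypothesis on twin classes gives $\delta\le k^{t-1}$, so $t\ge2$. Since $m+(\delta+1)>\Delta$, the class $X$ shares no neighbour with another heavy class. It remains to prove $R(t,\delta)\ge M+1$. Write $L=L_t$.

*Case $k\ge3$.* Put $j=\delta-t$. By (2) and the AM–GM inequality applied to $2\cdot3\cdots(j+1)$,
$$R(t,\delta)\ge\binom L{j+1}\ge L\left(\frac{2(L-j)}{j+3}\right)^j.$$
We claim that $2(L-j)\ge k(j+3)$. Since $j\le k^{t-1}-t$, it suffices that
$$(k-2)k^{t-1}+k(t-3)\ge2t(t-2).$$
For $t=2$ this says $k(k-3)\ge0$. For $t\ge3$ it follows from $3^{t-1}\ge2t(t-2)$. Hence $R(t,\delta)\ge Lk^j\ge\frac79k^\delta\ge M+1$.

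*Case $k=2$.* Here $t\ge11$, so $L\ge0.94\cdot2^t\ge1.88\delta$. Put $i=\delta-t+2$, so that $2\le i\le\delta$ and $R(t,\delta)\ge\binom Li$.

If $t\le\delta/8$, then $i$ and $L-i$ are both at least $b=\lceil7\delta/8\rceil$. Thus $\binom Li\ge\binom{2b}b\ge2^{7\delta/4}/(2\delta)$.

If $t>\delta/8$, then $L/i\ge2^{t-1}/\delta\ge2^{7t/8}$ and $ti\ge2\delta$. Thus $\binom Li\ge(L/i)^i\ge2^{7\delta/4}$.

Both bounds exceed $3^\delta=M$. ∎

A *cluster* is a component of the subgraph formed by the edges incident with heavy vertices. Isomorphisms of clusters are required to preserve heaviness. Vertices lying in no cluster are *ordinary*.

**Lemma 5.** Every cluster has $M+1$ pairwise non-isomorphic distinguishing $k$-colourings.

*Proof.* For each matrix size, number the equivalence classes of asymmetric matrices $0,1,2,\dots$, and call these numbers *types*. We colour the edges between each heavy class $X$ and its neighbourhood $N(X)$ by an asymmetric matrix.

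Choose one heavy class $X_0$ in the cluster and give it a type $i\in\{0,\dots,M\}$. Give the other classes types greater than $M$, so that classes with a common neighbour get different types. This can be done greedily along an enumeration. Indeed, a class of degree $d$ shares a neighbour with at most $d(\Delta/3-1)\le dk^d/3-2$ others, and Lemma 4 provides at least $dk^d/3-1$ types greater than $M$.

A colour-preserving automorphism maps $X_0$ to itself, so it fixes $X_0\cup N(X_0)$ pointwise. Whenever it fixes a non-heavy vertex, it maps each adjacent heavy class $X$ to itself, and so fixes $X\cup N(X)$ pointwise. By connectedness it is the identity. Different values of $i$ give non-isomorphic colourings. ∎

For each isomorphism class of clusters, fix a model with colourings $c_0,\dots,c_M$ as in Lemma 5. For each cluster $Q$, fix an isomorphism $\varphi_Q$ from $Q$ to its model. Giving $Q$ the *label* $i$ means colouring it by $c_i\circ\varphi_Q$. Define the group
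$$\Gamma=\{g\in\operatorname{Aut}(G):\ \varphi_{gQ}\circ g=\varphi_Q\text{ on }Q\text{ for every cluster }Q\}.$$
Once all clusters are labelled, every colour-preserving automorphism lies in $\Gamma$ and preserves labels, by Lemma 5.

Let $H$ be the connected multigraph whose *nodes* are the clusters and the ordinary vertices, and whose edges are the edges of $G$ joining different nodes. A *decoration* is a $k$-colouring of $E(H)$ together with a labelling of the clusters. Any remaining edges of $G$ are coloured arbitrarily.

**It now suffices to find a decoration preserved by no nontrivial element of $\Gamma$.** We use two facts.

- **(F1)** The action of $g\in\Gamma$ on the vertices of a node is determined by the image of that node. In particular, if $g$ fixes a node, it fixes all its vertices.
- **(F2)** All edges at an ordinary vertex belong to $H$, and the size of its twin class is at most its degree.

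## 3. At least three colours

Let $k\ge3$. Call colour 0 *blue* and colour 1 *red*. All counts of red edges refer to edges of $H$.

### 3.1. Encoding a normal tree

A rooted spanning tree is *normal* if every edge of the graph joins a node to one of its ancestors. By Jung's theorem, every countable connected graph has a normal spanning tree with any prescribed root; see [4, Theorem 8.2.4] and its proof. Parallel edges make no difference.

Let $T$ be a normal spanning tree of $H$ with root $r$. Write $T_v$ for the set consisting of $v$ and its descendants.

A *terminal* is a maximal set of the form $T_v$, with $v\ne r$, that consists of one or two ordinary vertices. It is called a *single* or a *pair* accordingly. Nodes in no terminal are *core nodes*, and edges of $T$ between core nodes are *core edges*. We regard each terminal as one child $u$ of a core node, with $T_u$ denoting the terminal itself.

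For a core node or terminal $u$, let $E_u$ be the set of edges of $H$ with an end in $T_u$. The *up-edges* of a core node $v$ are its edges to its ancestors. By normality, $E_v$ is the disjoint union of the up-edges of $v$ and the sets $E_u$ over the children $u$ of $v$.

A decoration is *admissible* if it satisfies the following conditions.

1. Core edges are blue, except that bridges of $H$ may have any colour.
2. No other edge between two core nodes is blue.
3. Every blue edge from a terminal to the core goes to the parent of that terminal. At most one vertex of each terminal is incident with such edges.
4. If $r$ is a cluster, it has label 0. All other clusters have labels in $\{1,\dots,M\}$.

An edge between core nodes is *free* if it is a bridge or is not in $T$. A free edge may have either of the colours 1 and 2.

Let $\Lambda$ be the group of elements of $\Gamma$ that fix $r$ and preserve the sets of core nodes and core edges. The terminals are the components of $H$ minus the core, and the parent of a terminal is its deepest neighbour. So $\Lambda$ permutes the terminals, respects parents and preserves admissibility.

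**Lemma 6.** If $g\in\Gamma$ fixes $r$ and preserves an admissible decoration, then $g\in\Lambda$.

*Proof.* We show by induction on the depth of a core node $v$ that $gv$ is a core node and that $g$ maps the tree path $rTv$ onto $rT(gv)$.

Assume this for $v$. The components of $H-V(rTv)$ adjacent to $v$ are the sets $T_u$ for the children $u$ of $v$. Hence $g$ maps them to the corresponding sets for $gv$.

A child $u$ is a core node exactly when $T_u$ does not consist of one or two ordinary vertices. In that case, by conditions 1–3, the core edge $vu$ is either the only edge between $v$ and $T_u$, or the only blue one. So $g$ maps it to the corresponding core edge at $gv$, completing the induction. The same argument applies to $g^{-1}$. ∎

### 3.2. Counting

A *family* is a maximal set of siblings lying in one $\Lambda$-orbit. An element of $\Lambda$ mapping $u$ to itself or to a sibling fixes all vertices of all ancestors of $u$, by (F1). So the members of a family are all adjacent to one vertex of $G$, and there are at most $\Delta<k^\delta$ of them. A family of singles of degree $d$ consists of twins, so it has at most $d$ members by (F2).

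Let $u\ne r$ be a core node or terminal with $E_u$ finite. A *decoration of $u$* is an admissible choice of colours on $E_u$ and labels on $T_u$. It is *rigid* if every element of the stabiliser $\Lambda_u$ preserving it fixes each node of $T_u$. Let $a(u)$ be the number of $\Lambda_u$-orbits of rigid decorations of $u$.

A *selection* for the family of $u$ assigns a rigid decoration to each member, with no two in the same $\Lambda$-orbit. If the family has $m$ members, then any $m$ of the $a(u)$ orbits can be used in a selection.

**Lemma 7.** Let $u$ be as above, and let its family have $m$ members.

(i) $a(u)>m$, and $a(u)\ge k^\delta$ unless $u$ is a single.

(ii) There are two rigid decorations of $u$ with different numbers of red edges.

(iii) There are two selections for the family with different numbers of red edges.

*Proof.* Part (iii) follows from (i) and (ii): use one of the two orbits from (ii) together with $m-1$ fixed other orbits.

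We prove (i) and (ii) by induction on $|T_u|$. Put $\beta=(k-1)^{\delta-2}$. Since $(k-1)^2\ge k$, we have $k^2\beta^2\ge k^\delta$.

*Singles.* Every decoration is rigid, and different decorations are inequivalent. If the degree is $d$, then $a(u)\ge k(k-1)^{d-1}\ge d+2\ge m+2$. Changing one colour gives (ii).

*Pairs.* Let the pair be $\{x,y\}$, with $x$ adjacent to the parent. The edge $xy$ may have any of the $k$ colours without affecting rigidity, so (ii) will follow from (i).

Suppose no element of $\Lambda$ swaps $x$ and $y$. Counting only decorations in which $y$ has no blue edge to the core gives
$$a(u)\ge k\cdot k\beta\cdot(k-1)\beta\ge k^\delta.$$

Otherwise $x$ and $y$ have the same neighbours outside the pair, and the colours of their edges to these neighbours form two words. There are $A\ge(k-1)\beta$ words without blue, and at least $\beta$ permitted words containing blue. Choose an unordered pair of distinct words, at most one of which contains blue. This gives
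$$a(u)\ge k\left(\binom A2+A\beta\right)=k\cdot\frac A2\,(A-1+2\beta)\ge k\cdot\beta\cdot k\beta\ge k^\delta.$$

*Core nodes.* Let $b$ be the number of admissible choices for the colours of the up-edges of $u$ and for its label, if it has one. Make such a choice, and a selection for each family of children. The result is rigid. The group $\Lambda_u$ fixes every up-edge and every family of children. So if these families have representatives $u_i$ and sizes $m_i$, then
$$a(u)\ge b\prod_i\binom{a(u_i)}{m_i}.\tag{3}$$
By induction, the $i$th binomial coefficient is at least $a(u_i)\ge2$.

If $u$ has no child, then it is a cluster with a free up-edge, since its tree edge is a bridge unless it has another edge. Hence (ii) holds, using either that free edge or (iii) for a family of children. If $u$ is a cluster, the same dichotomy gives $a(u)\ge2M\ge k^\delta$. If some child is not a single, then (3) gives $a(u)\ge k^\delta$ by induction.

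In the remaining case $u$ is ordinary and all its children are singles. There are at least two of them, because $u$ is a core node. Put $\ell=k(k-1)^{\delta-1}$, so that $\ell^2\ge k^{\delta+1}$. If there are at least two families, (3) gives $a(u)\ge\ell^2$. If there is just one, then $2\le m_1\le a(u_1)-2$, and
$$a(u)\ge\binom\ell2\ge\ell^2/3\ge k^\delta.\qquad∎$$

### 3.3. Automorphisms fixing the root

Let $w$ be a core node fixed by $\Lambda$. We take $w=r$ unless stated otherwise. The *top nodes* are $w$, its ancestors, and the core nodes $v$ with $E_v$ infinite. They form a $\Lambda$-invariant set closed under taking ancestors.

A *switch* is one of the following:

- a free up-edge of a top node, whose *settings* are its admissible colours;
- a family of non-top children of a top node, whose *settings* are its selections.

The edges of a switch of the second kind are those in the sets $E_u$ of its members. Switches have pairwise disjoint finite edge sets. Each has two settings with different numbers of red edges, by Lemma 7.

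Fix admissible labels on the top clusters, and colour the non-free up-edges of top nodes blue. Any choice of settings for all switches then gives an admissible decoration.

**Lemma 8.** The switches can be set so that no nontrivial element of $\Gamma$ fixing $r$ preserves the decoration. Finitely many settings may be prescribed in advance. If $G$ is finite, every choice of settings works.

*Proof.* By Lemma 6 we need only consider $g\in\Lambda$ preserving the decoration. If $g$ fixes all top nodes, the selections force it to fix all nodes, so $g=1$. Otherwise $g$ maps some top node $u$ to a distinct sibling $u'$, and then $E_u$ and $E_{u'}$ are infinite. This proves the finite case. In general it remains to exclude countably many pairs $(u,u')$.

Write $\rho(D)$ for the number of red edges in $D$. A *test* is a sequence $(D_n,D_n')_{n\ge0}$ of pairs of finite edge sets with the following property: for infinitely many switches, some change of setting alters $\rho(D_n)-\rho(D_n')$ for some $n$. A decoration *passes* the test if $\rho(D_n)\ne\rho(D'_n)$ for some $n$.

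Countably many tests can be passed simultaneously, by treating them in turn. At each step only finitely many switches have been set. Choose an unset switch that alters the difference for some $n$. Set all other unset switches meeting $D_n\cup D'_n$, and then set the chosen switch to make the difference nonzero. At the end, set all remaining switches arbitrarily.

Now let $E_u$ be infinite. Each of its edges either lies in a switch contained in $E_u$ or is a non-bridge edge of $T$. Each edge of the latter kind lies on the fundamental cycle of a non-tree edge in $E_u$. So if $E_u$ contained only finitely many switches, it would be finite. Hence it contains infinitely many.

Fix a vertex $o$ of the node $r$. Let $D_n$ and $D'_n$ consist of the edges of $E_u$ and $E_{u'}$, respectively, at distance $n$ from $o$ in $G$. Since $E_u$ and $E_{u'}$ are disjoint, this is a test. An element of $\Lambda$ taking $u$ to $u'$ maps each $D_n$ onto $D'_n$, so it cannot preserve a decoration that passes the test. ∎

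### 3.4. Fixing the root

If there is a cluster, take it as $r$. It is the only cluster with label 0, so Lemma 8 finishes the proof. We may therefore assume that $H=G$ and $\Gamma=\operatorname{Aut}(G)$.

At least one of the following holds.

1. Some vertex is fixed by $\operatorname{Aut}(G)$.
2. For some vertex $r$, the graph $G-r$ has at least two infinite components.
3. $G$ is infinite, and every vertex lies in a finite component of $G-z$ for some vertex $z$.
4. Some block $B$ is invariant under $\operatorname{Aut}(G)$.

For finite $G$, the centre of the block–cutvertex tree gives case 1 or 4. Let $G$ be infinite, and suppose cases 2 and 3 fail. The vertices lying in no finite component of any $G-z$ then form a nonempty invariant set, and no two of them are separated by a third vertex. This set is a single vertex or lies in a unique block, giving case 1 or 4.

**Case 1.** Take the fixed vertex as the root and apply Lemma 8.

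**Case 2.** Take $r$ as the root. For each $r'\ne r$, let $D_n$ and $D'_n$ be the sets of edges at distance $n$ from $r$ and from $r'$, respectively. We check that this is a test.

Choose an infinite component $T_u$ of $G-r$ not containing $r'$. Every edge of $E_u$ is farther from $r'$ than from $r$ by exactly $\operatorname{dist}(r,r')$. For a switch in $E_u$, take two settings with different red counts, and the least $n$ for which they give different values of $\rho(D_n)$. By minimality they give the same value of $\rho(D'_n)$, as required.

Add these countably many tests to those in Lemma 8. Then every colour-preserving automorphism fixes $r$, and hence is trivial.

**Case 3.** Choose finite components $C_n$ of graphs $G-z_n$ with $z_n\in C_{n+1}$. Since $G-C_n$ is infinite and connected, $z_{n+1}\notin C_n$. Hence $C_n\cup\{z_n\}\subseteq C_{n+1}$, and the sets $C_n$ exhaust $G$.

Apply Lemma 8 with root $z_n$ to obtain a colouring $\chi_n$. Let $\chi$ be the pointwise limit of a subsequence, and let $g$ be an automorphism preserving $\chi$. For large $n$, the sets $C_n$ and $gC_n$ meet.

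Suppose $gz_n\ne z_n$ for such an $n$. Then $gz_n\in C_n$, since otherwise the connected set $C_n\cup\{z_n\}$ would lie in the smaller set $gC_n$. Symmetrically, $z_n\in gC_n$. But then the finite set $C_n\cup gC_n$ has no outside neighbour, a contradiction.

So $g$ fixes $z_n$ and preserves $C_n$. The map equal to $g$ on $C_n$ and to the identity elsewhere is therefore an automorphism. It fixes $z_m$ and preserves $\chi_m$ for a suitable large $m$, so it is trivial. As $n$ was arbitrarily large, $g=1$.

**Case 4.** Assume that cases 1 and 2 fail.

Suppose first that $B$ is a bridge $xy$. Some automorphism swaps its ends, so its two sides are isomorphic, and hence finite. Take $x$ as the root. Since $\delta\ge2$, there is a switch on the side of $x$. Set it last, so that the two sides have different numbers of red edges. Then $x$ is fixed, and Lemma 8 applies.

Now let $B$ be 2-connected. If $B$ itself has a distinguishing $k$-colouring, use it on $B$. Outside $B$, use a colouring from Lemma 8 with root in $B$. A colour-preserving automorphism fixes $B$ pointwise. It therefore also preserves the colouring from Lemma 8, and is trivial. In particular we are done if $B$ is a cycle: colour two adjacent edges 1 and 2, and the others 0.

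Otherwise choose a root $r$ with at least three neighbours in $B$, and $r\in B$. Then $T\cap B$ is a spanning tree of $B$. Suppose it is a path or ray starting at $r$. Colour it blue. Colour red one further edge of $B$ at $r$ that does not lead to the other end of the path, and give the remaining edges of $B$ colour 2. This colouring distinguishes $B$, so again we are done.

We may thus let $w$ be the vertex of $B$ nearest to $r$ with two children $u_1,u_2$ in $T\cap B$. It is a core vertex and the only vertex of $B$ at its depth, so $\Lambda$ fixes it. Use this $w$ in §3.3.

We can make both edges $wu_i$ blue. If $u_i$ is a core vertex, this is automatic, as $wu_i$ is not a bridge. Otherwise its terminal has at least two inequivalent rigid decorations with $wu_i$ blue: vary another edge of a single, or the inner edge of a pair. So it suffices to prescribe at most two selections. Apply Lemma 8 with these prescriptions.

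There is a normal spanning tree $T^*$ rooted at $r$ that contains every blue edge. To obtain it from $T$, reverse the order of each pair whose lower vertex has a blue edge to the parent of the pair.

Let $F$ be the component containing $r$ of the blue subgraph of $B$. It contains all core vertices of $B$, as well as $u_1$ and $u_2$. Every other blue component of $B$ lies in a terminal, so has at most two vertices. Hence every colour-preserving automorphism $g$ preserves $F$.

Suppose $r'=gr\ne r$, and let $P$ be the $r$–$r'$ path in the tree $F$. It misses one of the siblings $u_1,u_2$, so $F$ has an edge $py$ with $p\in P$ and $y\notin P$. Let $C$ be the component of $G-V(P)$ containing $y$.

By normality of $T^*$, the set $C$ consists of $y$ and its descendants, and all its neighbours lie on the subpath $rPp$. But $gT^*$ is a normal spanning tree rooted at $r'$ that also contains $F$. So all neighbours of $C$ also lie on $pPr'$. Thus $p$ separates $y$ from $P-p$, contradicting the 2-connectedness of $B$.

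Hence $g$ fixes $r$, and so $g=1$. This proves Theorem 2 for $k\ge3$. ∎

## 4. Two colours

Let $k=2$ and $\delta\ge1000$, and let $G$ be finite. Colour each edge of $H$ uniformly from $\{0,1\}$ and label each cluster uniformly from $\{1,\dots,3^\delta\}$, all independently.

Define the *weight* $\omega(v)$ of an ordinary vertex to be its degree. The weight of a cluster is $\delta$ plus the number of nodes adjacent to it. Weights are $\Gamma$-invariant and at least $\delta$, and each node $v$ has at most $\omega(v)$ adjacent nodes. A node of weight at least $\delta^2$ is a *hub*.

### 4.1. The bad events

A *move* is a pair $(S,f)$ arising from some $g\in\Gamma$ as follows: $S$ is the node set of a component of the subgraph of $H$ induced by the nodes that $g$ moves, and $f=g|_S$. The set $fS$ is also such a component.

The nodes outside $S$ that are adjacent to $S$ are fixed by $g$. So by (F1), the move determines $g$ on every edge incident with $S$. Let $A(S,f)$ be the event that each such edge has the same colour as its image, and each cluster in $S$ has the same label as its image. It suffices to avoid all these events.

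Write $W=\sum_{v\in S}\omega(v)$ and $n=|S|\le W/\delta$. We first show that
$$\Pr A(S,f)\le2^{-(W-n)/4}.\tag{4}$$

An edge at $v\in S$ can be fixed only if it joins $v$ to $gv$. So at least $\omega(v)-1$ edges at an ordinary $v$ are moved, and at least $\omega(v)-\delta-1$ at a cluster $v$. If $S$ contains $c$ clusters, then at least $(W-n-c\delta)/2$ edges incident with $S$ are moved.

The equalities required of moved edges and of labels form paths and cycles of length at least two. Omitting one equality from each cycle leaves independent conditions, and keeps at least half of each kind. The probability is therefore at most $2^{-(W-n-c\delta)/4}\,3^{-c\delta/2}$, which gives (4).

The *pieces* of $S$ are the components of $H[S]$ after deleting the hubs. A piece is *trivial* if it is one ordinary vertex. The map $f$ takes the nontrivial pieces of $S$ to those of $fS$.

If $fS=S$, then $f$ permutes the nontrivial pieces. In that case we *omit* one piece from each cycle, including cycles of length one, and *keep* the others. If $fS\ne S$, we keep all nontrivial pieces. Let $J(f)$ be the number of kept pieces. Then
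$$\Pr A(S,f)\le2^{-3\delta J(f)/2}.\tag{5}$$

Indeed, distinct pieces of $S$ and $fS$ are non-adjacent, so their incident edges and labels are disjoint sets of random variables. A nontrivial piece contains a cluster or is incident with at least $2\delta-1$ edges. Hence the variables of a kept piece agree with their images with probability at most $2^{-3\delta/2}$. These conditions are independent, because each cycle has been broken.

Taking the weighted geometric mean of (4) and (5), and using $n\le W/1000$, we obtain
$$\Pr A(S,f)\le2^{-0.083W}\,2^{-\delta J(f)}.\tag{6}$$

### 4.2. Counting moves

**Lemma 9.** For a fixed set $S$ of weight $W$,
$$\sum_{f:\ (S,f)\text{ is a move}}2^{-\delta J(f)}\le(16\delta^4)^{W/\delta}.$$

*Proof.* Suppose the image of a node $v$ is known. By (F1), an adjacent node then has at most $\Delta<2^\delta$ possible images. If $v$ is not a hub, it has fewer than $\delta^2$.

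*Step 1: the hubs.* Let $S$ contain $h\le W/\delta^2$ hubs, and suppose $h\ge1$. Choose a node $s\in S$, adjacent to a node outside $S$ if there is one. Then $s$ has at most $\Delta$ possible images, or at most $n$ if $S=V(H)$.

Fix a spanning tree of $H[S]$ rooted at $s$, and reveal images along its paths from $s$ to the hubs. At most $h$ edges in the union of these paths lead from a hub to one of its children. To see this, assign to each such edge a first hub reached through it; different edges receive different hubs. Thus the number of possible restrictions of $f$ to the hubs is at most
$$n\Delta^{h+1}\delta^{2n}\le n\,4^{\delta h}\delta^{2n}\le(8\delta^2)^{W/\delta}.$$
The final bound also holds when $h=0$.

*Step 2: the pieces.* Fix the restriction of $f$ to the hubs. Every node outside a piece and adjacent to it is a hub of $S$ or is fixed. So the images of all vertices of such nodes are known. We describe $f$ by one record for each piece $K$.

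- If $K$ is trivial, the neighbourhood of its image is known. By (F2), there are fewer than $\delta^2$ possible images. Record which one occurs.
- If $K$ is kept, then $K\ne V(H)$, so a predetermined node of $K$ has a neighbour outside $K$. Record the image of that node, in at most $\Delta$ ways. Record the other images along a spanning tree of $K$, each as an index among the nodes adjacent to its parent's image. This gives at most $\Delta\,\delta^{2(|K|-1)}$ records.
- If $K$ is omitted, the set $fK$ is determined by the records of the kept pieces, since it closes the cycle containing $K$. Record the position in $fK$ of the image of one predetermined node, and continue as before. This gives at most $|K|\,\delta^{2(|K|-1)}$ records.

The records, including their kinds, determine $f$. Give each record of a kept piece the value $2^{-\delta}$ and every other record the value 1. The product of the values describing $f$ is $2^{-\delta J(f)}$. The total value of the possible records for $K$ is at most
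$$(1+|K|)\,\delta^{2|K|}\le(2\delta^2)^{|K|}.$$
So the moves with a given restriction to the hubs contribute at most $(2\delta^2)^{W/\delta}$. Multiplying by the bound from Step 1 proves the lemma. ∎

A given node $v$ lies in at most $(e\delta)^{W/\delta}$ connected sets of weight $W$. To see this, explore such a set by breadth-first search from $v$. For each processed node $u$, write $\omega(u)$ bits indicating which adjacent nodes are newly discovered members, padding with zeros. The resulting string determines the set. It has length $W$ and at most $W/\delta$ ones, and $\sum_{i\le W/\delta}\binom Wi\le(e\delta)^{W/\delta}$.

For $\delta\ge1000$ we have $\log_2(16e\delta^5)/\delta<0.056$. Hence (6) and Lemma 9 give, for every node $v$ and every $W$,
$$\sum_{\substack{(S,f):\ v\in S\\ S\text{ of weight }W}}\Pr A(S,f)\le(16e\delta^5)^{W/\delta}\,2^{-0.083W}\le2^{-0.027W}.\tag{7}$$

### 4.3. The Local Lemma

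We use the general Lovász Local Lemma [2, Lemma 5.1.1]. Suppose each event $A$ in a finite family is mutually independent of all other events outside a set $\mathcal N(A)$. Suppose also that there are numbers $x(A)\in[0,1)$ with
$$\Pr A\le x(A)\prod_{A'\in\mathcal N(A)}(1-x(A')).$$
Then with positive probability none of the events occurs.

Index the events by moves, and put $x(A(S,f))=2^{W/1000}\Pr A(S,f)$. The map $(S,f)\mapsto(fS,f^{-1})$ is an involution on moves that preserves weight and probability. So by (7), for every node $v$,
$$\sum_{(S,f):\ v\in S\cup fS}x(A(S,f))\le2\sum_{W\ge1000}2^{-0.026W}<10^{-5}.\tag{8}$$

The event $A=A(S,f)$ depends only on labels of nodes in $S\cup fS$ and colours of edges incident with them. At most $2(n+W)\le3W$ nodes lie in $S\cup fS$ or are adjacent to it. Let $\mathcal N(A)$ consist of the other events $A(S',f')$ for which $S'\cup f'S'$ contains one of these nodes. Using (8) and $1-x\ge4^{-x}$ for $0\le x\le\frac12$, we get
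$$\prod_{A'\in\mathcal N(A)}(1-x(A'))\ge4^{-3W\cdot10^{-5}}\ge2^{-W/1000}.$$

The Local Lemma applies, so some decoration avoids all the events $A(S,f)$. No nontrivial element of $\Gamma$ preserves this decoration. This proves Theorem 2 for $k=2$, and completes the proof of Theorem 1. ∎

We leave open whether $K_5$ is the only connected graph with $2\le\delta\le\Delta<\infty$ and $D'(G)>D'(K_{\delta,\Delta})$.
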